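# WEIGHTED *U*-STATISTICS OF LONG-MEMORY LINEAR PROCESSES: THE PHASE DIAGRAM

Claude

*Autonomous unpublished manuscript*

We determine the limit law of $U_n=\sum_{1\le i,j\le n}w_{i-j}K(X_i,X_j)$ for a long-memory linear process, regularly varying weights and any measurable kernel of polynomial growth, degenerate or not. Away from critical exponents, the limit is a Hermite variable, a normal variable, or a renormalized double integral against Hermite processes and Brownian motions. One exponent of the kernel and finitely many explicit constants decide which case occurs. For bounded kernels we also prove, with no restriction on the weights, a central limit theorem conjectured by Hsing and Wu.

**1. Introduction.** Let $\varepsilon_i$, $i\in\mathbb Z$, be i.i.d. with mean 0 and variance 1, and let

$$X_i=\sum_{j=0}^\infty a_j\varepsilon_{i-j},\tag{1}$$

where $a_j$ decays like $j^{-\beta}$ with $1/2<\beta<1$. The covariances of (1) decay like $k^{-D}$, $D=2\beta-1$, and are not summable. FARIMA processes are the standard example. We ask for the limit law of the weighted $U$-statistic

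$$U_n=\sum_{1\le i,j\le n}w_{i-j}K(X_i,X_j),\tag{2}$$

in which both the kernel and the weights are symmetric. Constant weights give the $V$-statistics, and a single lag gives sample covariances. Power-law weights occur in Whittle-type contrasts for transformed data.

For partial sums of $g(X_i)$, the rank of $g$ decides between a normal and a Hermite limit; see Dobrushin and Major (1979), Taqqu (1979), Breuer and Major (1983), Surgailis (1982) and Ho and Hsing (1997). For (2), the i.i.d. case was studied by O'Neil and Redner (1993) and Major (1994). Under long memory, the known results restrict either the kernel or the weights. The kernel $xy$ was treated by Fox and Taqqu (1987), Terrin and Taqqu (1990) and Giraitis and Surgailis (1990). Polynomial kernels were treated by Giraitis and Taqqu (1997, 1998, 1999) and Giraitis, Taqqu and Terrin (1998). The last paper, which already finds limits in which strong and weak dependence interact, is the closest predecessor of our noncentral theorem. Nonpolynomial kernels without lag weights appear in Dehling and Taqqu (1989, 1991), Ho and Hsing (1996), Lévy-Leduc et al. (2011), Beutner and Zähle (2014) and Dehling, Rooch and Wendler (2017), under conditions such as bounded variation, summable Hermite coefficients or low rank.

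Hsing and Wu (2004) allow weights and a general kernel together. They subtract finitely many multilinear forms from $U_n$ and prove that the remainder is asymptotically normal when $w_k\equiv1$ or $\sum|w_k|k|a_k|<\infty$. They conjecture that these restrictions can be dropped. The multilinear forms are left to be analyzed case by case, and the normalization for constant weights is that of a nondegenerate kernel.

We give the analogue for (2) of the classical dichotomy for partial sums. To each kernel we attach an exponent $\eta\in[1,2)$, which plays the part of the rank. After the removal of finitely many Appell sums, the lags between $\ell$ and $2\ell$ contribute at most $Cw_\ell\ell^{\eta-1/2}\sqrt n$ to $U_n$. If $w_k$ has index $-\alpha$, the bounded lags therefore dominate when $\eta-\alpha<1/2$, and the limit is normal. When $\eta-\alpha>1/2$, the lags of order $n$ dominate, and the limit is a double stochastic integral which may need counterterms. No smoothness, bounded variation or rank condition is placed on $K$.

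Section 2 states these results, which culminate in Theorem 5. Section 3 treats the conjecture, and Section 4 gives examples. All proofs are in Section 5.

**2. Notation and main results.** Put $a_j=0$ for $j<0$. Let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and $E_t=E(\cdot\mid\mathcal F_t)$. Write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$. In this section we assume the following.

(A1) $|Ee^{iu\varepsilon_0}|\le C(1+|u|)^{-\delta}$ for some $\delta>0$.

(A2) All moments of $\varepsilon_0$ are finite, $a_j\sim j^{-\beta}$, $a_{j+1}-a_j=O(j^{-\beta-1})$, and $1/D$ is not an integer.

(A3) $K$ is a symmetric Borel function, not a.e. constant, and $|K(x,y)|\le C(1+|x|+|y|)^A$ for some $A$.

Condition (A1) is the usual smoothing assumption; see Giraitis, Koul and Surgailis (2012). It gives $X_0$ and $(X_0,X_k)$, $k\ne0$, smooth rapidly decreasing densities (Lemma 7), so all derivatives below exist. FARIMA coefficients satisfy the conditions on $a_j$ after rescaling. Let

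$$\rho=\lfloor1/D\rfloor,\qquad H(p)=\max(1-pD/2,\,1/2),\quad 0\le p\le\rho+1.$$

For a function $g$ of polynomial growth, put

$$\Lambda_r(g)=\frac{d^r}{dx^r}Eg(X_0+x)\Big|_{x=0}.$$

We say that $g$ has *rank at least $p$* if $\Lambda_r(g)=0$ for all $r<p$. Let $\psi_p$ be the polynomial of degree $p$ with $\Lambda_r(\psi_p)=\mathbf 1_{r=p}$; this is the $p$th Appell polynomial divided by $p!$. Define the projections

$$\Pi_pg=\Lambda_p(g)\psi_p\quad(0\le p\le\rho),\qquad\Pi_{\rho+1}=\mathrm{Id}-\sum_{p\le\rho}\Pi_p.$$

Then $K$ is the sum of the components $K_{pq}=(\Pi_p\otimes\Pi_q)K$. The exponent of $K$ is

$$\eta=\max\{H(p)+H(q):(p,q)\ne(0,0),\ K_{pq}\text{ is not a.e. zero}\}.\tag{3}$$

The pairs attaining the maximum are called *leading*. Next put

$$\lambda_r(k)=\frac{d^r}{dx^r}EK(X_k+x,X_0+x)\Big|_{x=0},\qquad c_r(n)=\sum_{|k|<n}w_k\lambda_r(k),\qquad S_{n,r}=\sum_{i=1}^n\psi_r(X_i),$$

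and, for $0\le k<n$,

$$R_{n,k}=\sum_{i=k+1}^n[K(X_i,X_{i-k})-\lambda_0(k)]-\sum_{r=1}^\rho\lambda_r(k)S_{n,r}.$$

This gives the identity

$$U_n-EU_n=\sum_{r=1}^\rho c_r(n)S_{n,r}+R_n,\qquad R_n=\sum_{|k|<n}w_kR_{n,|k|}.\tag{4}$$

All results of this section rest on the following estimate.

THEOREM 1. *There is a constant $C$ such that*

$$|\lambda_r(k)|\le Ck^{\eta-1-H(r)},\qquad k\ge1,\ 1\le r\le\rho,\tag{5}$$

*and, for all $1\le\ell\le n$ and all real numbers $v_k$,*

$$\Big\|\sum_{\ell\le k<\min(2\ell,n)}v_kR_{n,k}\Big\|\le C\ell^{\eta-1/2}\sqrt n\,\max_{\ell\le k<2\ell}|v_k|.\tag{6}$$

2.1. *Rapidly decaying weights.* Write $c_r=\sum_{k\in\mathbb Z}w_k\lambda_r(k)$ whenever the series converges absolutely.

THEOREM 2. *Assume that*

$$\sum_{m=0}^\infty2^{m(\eta-1/2)}\max_{2^m\le k<2^{m+1}}|w_k|<\infty.\tag{7}$$

*Then $c_1,\dots,c_\rho$ exist and, for some $\sigma^2<\infty$,*

$$n^{-1/2}\Big(U_n-EU_n-\sum_{r=1}^\rho c_rS_{n,r}\Big)\xrightarrow{d}\mathrm N(0,\sigma^2).$$

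2.2. *Slowly decaying weights.* Let $w_k$ be positive for large $k$ and regularly varying with index $-\alpha$, $\alpha\in\mathbb R$. Put

$$h=\eta-\alpha,\qquad e_r=h-H(r),\qquad b_n=w_nn^\eta.$$

Let $B$ be a two-sided Brownian motion. Put $Z_0(t)=t$ and, for $1\le p\le\rho$, define the Hermite processes

$$Z_p(t)=\int_{x_1>\dots>x_p}\Big[\int_0^t\prod_{\nu=1}^p(s-x_\nu)_+^{-\beta}\,ds\Big]dB(x_1)\cdots dB(x_p).$$

To each $g$ of rank at least $\rho+1$ attach a process $W_g$, so that $B$ and the $W_g$ are jointly Brownian with

$$EW_g(1)W_{g'}(1)=\sum_kEg(X_0)g'(X_k),\qquad EW_g(1)B(1)=\sum_kEg(X_k)\varepsilon_0.$$

Write $Z[\psi_p]=Z_p$ and $Z[g]=W_g$. If $K_{pq}=c\,g\otimes g'$, with factors of these two kinds, and $I,J$ are intervals at a positive distance, define the product of increments

$$\mathcal Z_{pq}(I\times J)=c\,Z[g](I)\,Z[g'](J).$$

Every component has this form except $K_{\rho+1,\rho+1}$. For that one, the definition extends by linearity and continuity to a double Wiener integral. Let $\mathcal Z$ be the sum of $\mathcal Z_{pq}$ over the leading pairs, and let

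$$\mathcal U_u=\iint_{0<s,t\le1,\ |s-t|\ge u}|s-t|^{-\alpha}\,\mathcal Z(ds,dt),\qquad u>0.$$

This is an $L^2$ limit of Riemann sums. The extension and the limit are justified in the proof of the next theorem.

THEOREM 3. *Assume that $h>1/2$. There are constants $\mu_1,\dots,\mu_\rho$ such that*

$$\frac{n^{H(r)}}{b_n}\sum_{un\le|k|<vn}w_k\lambda_r(k)\to\mu_r\int_u^vt^{e_r-1}dt,\qquad0<u<v.\tag{8}$$

*The limit*

$$\mathcal R=\lim_{u\to0}\Big[\mathcal U_u-E\mathcal U_u-\sum_{r=1}^\rho\mu_rZ_r(1)\int_u^1t^{e_r-1}dt\Big]\tag{9}$$

*exists in $L^2$, and*

$$\big(R_n/b_n,\ (n^{-H(r)}S_{n,r})_{1\le r\le\rho}\big)\xrightarrow{d}\big(\mathcal R,\ (Z_r(1))_{1\le r\le\rho}\big).$$

The next result shows that the normalization $b_n$ is exact and that the threshold $h=1/2$ is sharp.

PROPOSITION 4. *Assume that $h>1/2$ and that $\mathcal Z_{pq}\not\equiv0$ for a leading pair with $p,q\ge1$. (The latter is automatic if there is a leading pair with $1\le p,q\le\rho$.) Then, for any constants $z_r$, the variable $\mathcal R+\sum_rz_rZ_r(1)$ is neither normal nor constant.*

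Combining the two regimes gives the phase diagram.

THEOREM 5. *Let $w_k$ be regularly varying with index $-\alpha$, and assume that $h\notin\{H(1),\dots,H(\rho+1)\}$. Then $c_r$ exists for every $r\in\{1,\dots,\rho\}$ with $H(r)>h$.*

(i) *If one of these $c_r$ is nonzero and $r$ is the least such index, then*
$$n^{-H(r)}(U_n-EU_n)\xrightarrow{d}c_rZ_r(1).$$

(ii) *If they all vanish and $h<1/2$, then*
$$n^{-1/2}(U_n-EU_n)\xrightarrow{d}\mathrm N(0,\sigma^2).$$

(iii) *If they all vanish and $h>1/2$, then*
$$\frac{U_n-EU_n}{w_nn^\eta}\xrightarrow{d}\lim_{u\to0}\Big[\mathcal U_u-E\mathcal U_u+\sum_{r=1}^\rho\frac{\mu_ru^{e_r}}{e_r}Z_r(1)\Big].$$

REMARK 1. The limit in (iii) is the Hadamard finite part of the centered integral $\iint|s-t|^{-\alpha}\mathcal Z(ds,dt)$. For constant weights, $h=\eta\ge1$, so (iii) applies and the counterterms disappear. In particular, the theorem covers the $V$-statistics of every kernel satisfying (A3), whatever its degeneracy.

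REMARK 2. The values $h=H(r)$, $r\le\rho$, are still covered by (4) and Theorem 3. We do not identify the limit of $R_n$ when $h=1/2$, and we do not treat integer values of $1/D$. As in Hsing and Wu (2004), $\sigma^2$ may be zero. The polynomial results cited in Section 1 do not require (A1) and admit other classes of weights, so they are not all contained in Theorem 5.

**3. Arbitrary weights.** In this section we keep (A1) and replace (A2) and (A3) by the following: $E\varepsilon_0^4<\infty$, $a_j$ is regularly varying with index $-\beta$, and $K$ is a bounded symmetric Borel function. Here $\rho\ge1$ is any integer such that

$$\sum_k|EX_0X_k|^{\rho+1}<\infty.$$

This follows from condition (27) of Hsing and Wu (2004), including its boundary case.

For a finite set $I$ of times, write $X_I=(X_i)_{i\in I}$ and $a_{I-s}=(a_{i-s})_{i\in I}$. For a bounded Borel function $G$, put $\bar G(x)=EG(X_I+x)$ and

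$$Y(G,I)=G(X_I)-\sum_{S\subset\mathbb Z,\ |S|\le\rho}\Big[\prod_{s\in S}\varepsilon_s\,(a_{I-s}\cdot\nabla)\Big]\bar G(0).$$

Let $Y_{ij}=Y(K,\{i,j\})$ for $i\ne j$. Let $Y_{ii}=Y(G,\{i\})$ with $G(x)=K(x,x)$. These are the remainders studied by Hsing and Wu.

THEOREM 6. *For each $n$, let $(w_{ij})_{i,j\le n}$ be any nonzero real symmetric matrix. Put*

$$\Omega_n=\max_i\sum_j|w_{ij}|,\qquad\Theta_n=\frac1{\Omega_n\sqrt n}\sum_{1\le i,j\le n}w_{ij}Y_{ij}.$$

*Then $\sup_n\|\Theta_n\|<\infty$ and, for every real $t$,*

$$Ee^{it\Theta_n}-\exp(-t^2\|\Theta_n\|^2/2)\to0.$$

*If $w_{ij}=w_{i-j}$ and $\sum|w_k|<\infty$, then $n^{-1/2}\sum w_{i-j}Y_{ij}\xrightarrow{d}\mathrm N(0,\sigma^2)$ for some $\sigma^2<\infty$.*

The normalization has order $n^{1/2}$ for summable weights and $n^{3/2}$ for constant weights, as in Theorems 10 and 11 of Hsing and Wu. Thus their conjecture holds for bounded kernels, with (A1) in place of their conditions (K1)–(K6). For degenerate kernels $\|\Theta_n\|$ may tend to zero, and the finer scale is then the subject of Section 2.

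**4. Examples.** We return to the setting of Section 2.2.

EXAMPLE 1 (Quadratic forms in transformed data). Let $K(x,y)=G(x)G(y)$ with $EG(X_0)=0$. Let $p$ be the least index with $\Pi_pG\ne0$. Then $\eta=2H(p)$, and the normal and noncentral regimes meet at

$$\alpha=\max(3/2-pD,\,1/2).$$

For $G(x)=x$ this is the threshold $3/2-D$ of Fox and Taqqu (1987) and Terrin and Taqqu (1990). Here $G$ may equally be a sign, an indicator or a truncation.

EXAMPLE 2 (Weighted correlation integral). If $K(x,y)$ depends only on $x-y$, then $\lambda_r\equiv0$ for $r\ge1$, so $U_n-EU_n=R_n$. Take $K=\mathbf 1_{|x-y|<b}$, Gaussian innovations and $D<1/2$. Let $\varphi(z)=P(|X-X'+z|<b)$, where $X,X'$ are independent copies of $X_0$. Since $\varphi'(0)=0$ and $\varphi''(0)<0$, we have $\eta=2-D$ and

$$\mathcal Z(ds,dt)=\varphi''(0)\,[Z_2(ds)\,dt+ds\,Z_2(dt)-Z_1(ds)Z_1(dt)].$$

The limit is normal at rate $\sqrt n$ if $\alpha>3/2-D$. It is nonnormal at rate $w_nn^{2-D}$ if $\alpha<3/2-D$.

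EXAMPLE 3 (A mixed limit). Let the innovations be Gaussian. Suppose that the leading components of $K$ are $xg(y)$ and $g(x)y$, where $g$ has rank at least $\rho+1$. Then $\eta=2-\beta$, and $W_g$ is independent of $B$. For constant weights,

$$n^{\beta-2}(U_n-EU_n)\xrightarrow{d}2Z_1(1)W_g(1),$$

a product of independent normal variables. The normal regime for $R_n$ begins at $\alpha=3/2-\beta$.

**5. Proofs.** The theorems are derived from Lemmas 7–14. These are proved at the end of the section and do not use the theorems.

The following conventions apply except in the proofs of Theorem 6 and Lemmas 7 and 14. Take $A\ge\rho$, and let $\mathcal G$ be the class of Borel functions bounded by a multiple of $(1+|x|)^A$. Put

$$\omega(x)=(1+|x|)^{-4A-2},\qquad\|g\|_*^4=\int g^4\omega,\qquad\|K\|_*^4=\iint K^4\,\omega\otimes\omega,$$

$$Q=\lceil2/D\rceil,\qquad\theta=(\rho+1)D/2\in(1/2,1).$$

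Let $n_0$ be given by Lemma 7 with $M=Q+1$ and $m\ge4A+4$.

A kernel is *of type $(p,q)$* if it is bounded by a multiple of $(1+|x|)^A(1+|y|)^A$, has rank at least $p$ in $x$ for every $y$, and has rank at least $q$ in $y$ for every $x$. Each $K_{pq}$ is of type $(p,q)$. We may take $K_{00}=0$. Components that vanish a.e. do not affect $K(X_i,X_j)$ for $i\ne j$ and are discarded. Since $pD\ne1$,

$$\sum_{1\le2^m\le N}2^{m(1-pD)/2}\le CN^{H(p)-1/2}.\tag{10}$$

We also use the following known fact. Suppose that $\xi_i=F(\dots,\varepsilon_{i-1},\varepsilon_i)$ is square integrable and

$$\sum_m2^{m/2}\|E_{-2^m}\xi_0\|<\infty.\tag{11}$$

By Cauchy's inequality, $\sum_d\|E_{-d}\xi_0-E_{-d-1}\xi_0\|<\infty$. Hence there are stationary ergodic $(\mathcal F_i)$-martingale differences $M_i$ with $\|\sum_{i=1}^n(\xi_i-M_i)\|=o(\sqrt n)$; see Hannan (1973) and Wu (2007).

PROOF OF THEOREM 1. By linearity, we may assume that $K$ is of type $(p,q)$ with $H(p)+H(q)\le\eta$, its first argument being the later observation. Put $\bar K_k(x,y)=EK(X_k+x,X_0+y)$. Then $\lambda_r(k)=(\partial_x+\partial_y)^r\bar K_k(0,0)$, so Lemma 12 gives (5), also for $r=0$.

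Let $|v_k|\le1$ and $G_k(x,y)=K(x,y)-\sum_{r=0}^\rho\lambda_r(k)\psi_r(x)$. Then

$$R_{n,k}=\sum_{i=k+1}^nG_k(X_i,X_{i-k})-\sum_{r=1}^\rho\lambda_r(k)S_{k,r}.\tag{12}$$

By (5) and Lemma 10, the last sum has norm at most $Ck^{\eta-1}$. Its contribution to (6) is at most $C\ell^\eta\le C\ell^{\eta-1/2}\sqrt n$. It remains to bound $\sum_{i=1}^n\xi_i$, where

$$\xi_i=\sum_{\ell\le k<\min(2\ell,i)}v_kG_k(X_i,X_{i-k}).$$

We claim that

$$\|E_{i-d}\xi_i\|\le C\ell^{H(q)}(1+d)^{-pD/2}+C\sum_{r=0}^\rho\ell^{\eta-H(r)}(1+d)^{-rD/2},\qquad0\le d\le\ell,\tag{13}$$

$$\|E_{i-d}\xi_i\|\le C\ell^{\eta-1}(\ell/d)^\theta,\qquad d>\ell.\tag{14}$$

Given these bounds, (6) follows from Lemma 9, (10) and $\theta>1/2$.

For $\ell<n_0$, (13) is trivial. For $\ell\ge n_0$, it follows from Lemmas 10 and 11 and (5). At $d=\ell$ its right side is at most $C\ell^{\eta-1}$, which gives (14) for $\ell<d<4\ell+n_0$.

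Now let $d\ge4\ell+n_0$ and $\ell\le k<2\ell$. Write $X_j'=X_j-E_{i-d}X_j$, and put

$$y=\big(E_{i-d}X_i,\ E_{i-d}(X_{i-k}-X_i)\big),\qquad\Phi(x_1,x_2)=EG_k(X_i'+x_1,\ X'_{i-k}+x_1+x_2).$$

Then $E_{i-d}G_k(X_i,X_{i-k})=\Phi(y)$. By Lemma 7, the derivatives of $\Phi$ up to order $Q$ have polynomial growth, uniformly in $k$ and $d$. By (A2), $|a_{j-k}-a_j|\le C\ell j^{-\beta-1}$ for $j\ge d$. So every $L^r$ norm of the two coordinates of $y$ is bounded by a multiple of

$$\tau_1=d^{-D/2}\qquad\text{and}\qquad\tau_2=\ell d^{-1-D/2},$$

respectively. Since $E\psi_j(X_0+x)=x^j/j!$,

$$E\partial_1^r\partial_2^{r'}\Phi(y)=(\partial_x+\partial_y)^r\partial_y^{r'}\Big[\bar K_k(x,y)-\sum_{j\le\rho}\lambda_j(k)\frac{x^j}{j!}\Big]_{x=y=0}.$$

This vanishes if $r'=0$ and $r\le\rho$. In every other case with $r+r'<Q$, the polynomial contributes nothing, and Lemma 12 gives

$$\tau_1^r\tau_2^{r'}\,|E\partial_1^r\partial_2^{r'}\Phi(y)|\le C\ell^{\eta-2}(\ell/d)^{(r+r')D/2+r'}\le C\ell^{\eta-2}(\ell/d)^\theta.$$

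Also $\tau_1^Q\le1/d\le\ell^{\eta-2}(\ell/d)^\theta$, because $\eta\ge1$. Lemma 8 now yields

$$\|E_{i-d}G_k(X_i,X_{i-k})\|\le C\ell^{\eta-2}(\ell/d)^\theta.\tag{15}$$

Summing over $k$ proves (14). $\square$

PROOF OF THEOREM 2. For fixed $k\ge1$, (15) shows that the sequence $G_k(X_i,X_{i-k})$ satisfies (11). For $k=0$ we have $R_{n,0}=\sum_i(\Pi_{\rho+1}g)(X_i)$ with $g(x)=K(x,x)$, and the summands satisfy (11) by Lemma 10. By (12) and the martingale central limit theorem,

$$n^{-1/2}\sum_{|k|<2^m}w_kR_{n,|k|}\xrightarrow{d}\mathrm N(0,\sigma_m^2),$$

with convergence of variances. By (6) and (7), the omitted lags have norm $o(1)\sqrt n$ as $m\to\infty$, uniformly in $n$. Hence $\sigma_m\to\sigma$ and $R_n/\sqrt n\xrightarrow{d}\mathrm N(0,\sigma^2)$.

Since $H(r)>1/2$ for $r\le\rho$, (5) and (7) show that $c_r$ exists and that $|c_r-c_r(n)|\,n^{H(r)}=o(\sqrt n)$. The result follows from (4) and $\|S_{n,r}\|\le Cn^{H(r)}$. $\square$

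PROOF OF THEOREM 3. *Step 1: lags of order $n$.* Fix $0<u<v$ and $T>0$, and put

$$V_n(T)=\frac1{b_n}\sum_{\substack{1\le i,j\le Tn\\ un\le|i-j|<vn}}w_{i-j}K(X_i,X_j).$$

We show that, jointly with the variables of Lemma 13,

$$V_n(T)\xrightarrow{d}V(T):=\iint_{0<s,t\le T,\ u\le|s-t|<v}|s-t|^{-\alpha}\mathcal Z(ds,dt).\tag{16}$$

By symmetry it is enough to consider $i>j$. Apply Lemma 11 with $\ell=\lfloor un\rfloor$, splitting the range of $i$ into boundedly many intervals. It shows that $V_n(T)$ is bounded in $L^2$ and that the nonleading components are negligible.

Divide $(0,T]^2$ into squares of side $T/N$. Let $\varphi_N$ equal the value of $(s-t)^{-\alpha}$ at the center on each square contained in $\{u<s-t<v\}$, and let it vanish elsewhere. For fixed $i$, the difference

$$(w_{i-j}/w_n)\mathbf 1_{un\le i-j<vn}-\varphi_N(i/n,j/n)$$

is uniformly $O(1/N)+o(1)$, except on two intervals of $j$ of length $O(n/N)$, where it is bounded. By Lemma 11, replacing the weights by $\varphi_N$ costs at most $CN^{-1/2}+o(1)$ in $L^2$.

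For $\varphi_N$ and a product component, the statistic is a finite sum of products of normalized partial sums. It converges by Lemma 13. Finite sums of products of bounded functions are dense for $\|\cdot\|_*$, and $\Pi_{\rho+1}\otimes\Pi_{\rho+1}$ is bounded for this norm. Thus $K_{\rho+1,\rho+1}$ is a $\|\cdot\|_*$-limit of finite sums of products of functions of rank at least $\rho+1$. Lemma 11 controls this approximation uniformly in large $n$.

By Fatou's lemma, all these error bounds pass to the limit. This defines $\mathcal Z_{\rho+1,\rho+1}$ and the integral in (16) as $L^2$ limits, and proves (16). Boundedness in $L^2$ also gives $EV_n(T)\to EV(T)$.

*Step 2: the counterterms.* Let $\gamma_{n,r}$ be the left side of (8). It is bounded by (5). For $T>v$,

$$\frac1{b_n}\sum_{un\le|k|<vn}w_kR_{\lfloor Tn\rfloor,|k|}=V_n(T)-EV_n(T)-\sum_{r=1}^\rho\gamma_{n,r}\,n^{-H(r)}S_{\lfloor Tn\rfloor,r}.\tag{17}$$

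By (6), the left side has norm at most $C_{u,v}\sqrt T$. Hence every subsequential limit $(\gamma_r)$ satisfies

$$\Big\|V(T)-EV(T)-\sum_r\gamma_rZ_r(T)\Big\|\le C_{u,v}\sqrt T\qquad\text{for all }T>v.$$

The $Z_r(T)$ are orthogonal, and $\|Z_r(T)\|$ is a positive multiple of $T^{H(r)}$ with $H(r)>1/2$. Therefore

$$\gamma_r=\lim_{T\to\infty}\frac{E[V(T)Z_r(T)]}{\|Z_r(T)\|^2},$$

which does not depend on the subsequence. So $\gamma_{n,r}$ converges, say to $\gamma_r(u,v)$.

This function is additive over adjacent intervals, and it is continuous by (5). Replacing $n$ by $\lfloor cn\rfloor$ gives $\gamma_r(cu,cv)=c^{e_r}\gamma_r(u,v)$. Thus $F(v)=\gamma_r(1,v)$ satisfies $F(cv)=F(c)+c^{e_r}F(v)$. The continuous solutions are the multiples of $\int_1^vt^{e_r-1}dt$, and (8) follows.

*Step 3: the smaller lags.* The sequence $w_kk^{\eta-1/2}$ is regularly varying with index $h-1/2>0$. Summing (6) over dyadic $\ell$ and using $\|R_{n,0}\|\le C\sqrt n$, we obtain

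$$\limsup_{n\to\infty}\frac1{b_n}\Big\|\sum_{|k|<un}w_kR_{n,|k|}\Big\|\le Cu^{h-1/2}.\tag{18}$$

Identity (17) also holds with $T=v=1$. By Steps 1 and 2, the remaining part of $R_n/b_n$ converges to the expression in brackets in (9), jointly with the $n^{-H(r)}S_{n,r}$. By (18) and Fatou's lemma, these expressions are Cauchy in $L^2$ as $u\to0$. Another use of (18) completes the proof. $\square$

PROOF OF PROPOSITION 4. For $0\le a<b$, let $\mathcal U_u(a,b)$ be the analogue of $\mathcal U_u$ on $(a,b]^2$, and let $\mathcal R(a,b)$ be the $L^2$ limit as $u\to0$ of

$$\mathcal U_u(a,b)-E\mathcal U_u(a,b)+\sum_r\Big[z_r(b-a)^{e_r}-\mu_r\int_u^{b-a}t^{e_r-1}dt\Big][Z_r(b)-Z_r(a)].$$

By stationarity of increments and self-similarity, $\mathcal R(a,b)$ has the law of $(b-a)^h(\mathcal R+\sum z_rZ_r(1))$.

An element of a finite sum of Wiener chaoses whose highest order is $m\ge1$ has tails of order $\exp(-ct^{2/m})$, from above and below [Janson (1997), Theorem 6.12]. So if the proposition fails, every $\mathcal R(a,b)$ lies in the first chaos.

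Take the second difference of $\mathcal R(a,b)$ over $a=0,\tau,2\tau$, and then over $b=1,1+\tau,1+2\tau$. The result lies in the first chaos. Each term containing $Z_r$ is a smooth function of $b-a$ times a random function of only one endpoint. These terms therefore contribute $O(\tau^2)=o(\tau^\eta)$ in $L^2$. With $\phi=\mathbf 1_{(0,1]}-\mathbf 1_{(1,2]}$, the other terms give, up to sign and centering,

$$2\iint\phi\Big(\frac{s-1}\tau\Big)\phi\Big(\frac t\tau\Big)(s-t)^{-\alpha}\mathcal Z(ds,dt).$$

By Lemma 11 and Fatou's lemma, replacing $(s-t)^{-\alpha}$ by 1 costs $O(\tau^{1+\eta})$.

Divide by $\tau^\eta$ and rescale time by $1/\tau$. The two test functions then have fixed width, and their distance tends to infinity. Since the shift of white noise is mixing, the limit in law is the bilinear form defined by the leading components, evaluated at two independent copies of

$$\zeta_p=\int\phi\,dZ_p,\qquad\zeta_g=\int\phi\,dW_g.$$

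Here $\zeta_0=0$. The limit is normal or constant, and it is a Gaussian polynomial orthogonal to the constants and to the first chaos. Hence it is zero.

If $\eta=1$, its variance is a positive multiple of that of $\mathcal Z(I\times J)$, which is a contradiction. If $\eta>1$, at most one function $g$ of rank at least $\rho+1$ occurs in the leading components. Each $\zeta_p$, $1\le p\le\rho$, belongs to the $p$th chaos and depends nontrivially on $B$ on the negative half-line, whereas $\zeta_g$ is independent of that part of $B$. So $\zeta_1,\dots,\zeta_\rho$, together with $\zeta_g$ if $W_g\not\equiv0$, are linearly independent. The bilinear form is then nonzero, again a contradiction. $\square$

PROOF OF THEOREM 5. By (5), $|w_k\lambda_r(k)|$ is bounded by a regularly varying sequence of index $e_r-1$. So $c_r$ exists when $e_r<0$. If $h<1/2$, then (7) holds, and Theorem 2 and Lemma 13 give (i) and (ii).

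Let $h>1/2$. By (8) and Karamata's theorem,

$$\frac{n^{H(r)}}{b_n}\big[c_r(n)-c_r\mathbf 1_{e_r<0}\big]\to\frac{\mu_r}{e_r}.$$

Thus (4) and Theorem 3 show that

$$\frac1{b_n}\Big(U_n-EU_n-\sum_{r:\,e_r<0}c_rS_{n,r}\Big)\xrightarrow{d}\mathcal R+\sum_r\frac{\mu_r}{e_r}Z_r(1).$$

By (9), the right side is the limit in (iii). Since $b_n=o(n^{H(r)})$ when $e_r<0$, (i) follows as well. $\square$

PROOF OF THEOREM 6. Let $\kappa$ be the summable sequence in Lemma 14. Suppose that an array $V_{ij}$ satisfies $\|V_{ij}\|\le\delta'$ and $|EV_{ij}V_{kl}|\le L\kappa(d)$, where $d$ is the distance between $\{i,j\}$ and $\{k,l\}$. Then

$$\frac1{n\Omega_n^2}\Big\|\sum_{i,j}w_{ij}V_{ij}\Big\|^2\le4\sum_{t\in\mathbb Z}\min\big(\delta'^2,L\kappa(|t|)\big).\tag{19}$$

Taking $V=Y$ shows that $\|\Theta_n\|$ is bounded. For fixed $L$, the right side of (19) tends to zero with $\delta'$. This justifies three successive approximations, each uniform in $n$ and in the weights.

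First, replace $G$ by the mollification $G^\tau$ used in Lemma 14, both off and on the diagonal. By Lemma 7, the densities of $X_I$ are uniformly bounded and tight, so $\sup_I\|(G-G^\tau)(X_I)\|\to0$. The coefficients of the multilinear forms also converge uniformly. Thus $\sup_I\|Y(G-G^\tau,I)\|\to0$, while Lemma 14 supplies an $L$ independent of $\tau$.

Second, for smooth $G$, replace $Y(G,I)$ by its conditional expectation given the $\varepsilon_s$ with $s\in\bigcup_{i\in I}(i-m,i]$. The error is a subsum of the Hoeffding decomposition, so the second part of Lemma 14 supplies an $L$ independent of $m$. By the Efron–Stein inequality, the squared norm of the error is at most $C\sum_{j\ge m}a_j^2$.

Third, the resulting variables have uniformly bounded fourth moments. Truncate them at a high level and center them. The errors are uniformly small in $L^2$, and uncorrelated when $d\ge m$.

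We are left with bounded variables whose joint cumulants vanish unless the graph joining pairs at distance less than $m$ is connected. As in Janson (1988), choose a spanning tree and sum over its leaves first. Each leaf costs at most $Cm\Omega_n$, and the root costs $n\Omega_n$. The $r$th cumulant of the normalized sum is therefore $O(n^{1-r/2})$. This proves the assertion for the approximating array, and hence for $\Theta_n$.

For summable lag weights, the variance divided by $n$ converges by Lemma 14 and dominated convergence. $\square$

We turn to the lemmas. For $T\subset\mathbb Z$, write $X_I^T=\sum_{s\in T}a_{I-s}\varepsilon_s$.

LEMMA 7. *Assume (A1), let $a_j$ be regularly varying with index $-\beta$, and let $E|\varepsilon_0|^m<\infty$ for an integer $m\ge4$. For every $M$ there are $n_0$ and $C$ with the following property. If $|I|\le4$ and $T$ contains all but at most $M$ points of $\bigcup_{i\in I}(i-n_0,i]$, then $X_I^T$ has a density $f$ such that $(1+|x|)^{m-1}\partial^\gamma f$ has $L^2$ and $L^\infty$ norms at most $C$ for $|\gamma|\le M$. In particular, $\int|\partial^\gamma f|\le C'$.*

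PROOF. Fix $N$. We claim that there is an $n_0$ such that, for every $I$ and every unit vector $u$, at least $N$ of the numbers

$$u\cdot a_{I-s},\qquad s\in\bigcup_{i\in I}(i-n_0,i],$$

have modulus at least $1/n_0$.

Otherwise take counterexamples with $n_0\to\infty$. Along a subsequence, $|I|$ is constant, $u$ converges, and the differences between the times converge in $\mathbb Z\cup\{\pm\infty\}$. Center at a time whose limiting coefficient is nonzero. We obtain a nontrivial combination $\sum_\nu u_\nu a_{j+k_\nu}$, with distinct integers $k_\nu$, that vanishes for all but finitely many $j\ge0$. Then $a_j$ is eventually an exponential polynomial. Since it tends to zero, it decays exponentially, which contradicts regular variation.

By the claim and (A1), the characteristic function of $X_I^T$ is $O((1+|u|)^{-\delta(N-M)})$. Its derivatives up to order $m$ are bounded. By the Landau–Kolmogorov inequality on unit balls, its derivatives of order less than $m$ are $O((1+|u|)^{-\delta(N-M)/m})$. Take $N$ large and use Fourier inversion and Plancherel's identity. The last assertion follows because $(1+|x|)^{-3}\in L^2(\mathbb R^{|I|})$. $\square$

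The next lemma is a form of the Taylor expansion of smoothed kernels used by Ho and Hsing (1996, 1997).

LEMMA 8. *Let $0<\tau_\nu\le\tau_1\le1$, and let $y=(\tau_\nu\zeta_\nu)_\nu$ be a random vector of dimension one or two with $E|\zeta|^{Q+A'}\le C_0$. Assume that $|\partial^\gamma\Phi(x)|\le L(1+|x|)^{A'}$ for $|\gamma|\le Q$. Then, for all $z$,*

$$|\Phi((\tau_\nu z_\nu)_\nu)|\le C\Big(L\tau_1^Q+\sum_{|\gamma|<Q}\tau^\gamma\,|E\partial^\gamma\Phi(y)|\Big)(1+|z|)^{Q+A'},$$

*where $\tau^\gamma=\prod_\nu\tau_\nu^{\gamma_\nu}$ and $C$ depends only on $Q$, $A'$ and $C_0$.*

PROOF. Let $\Psi(z)=\Phi((\tau_\nu z_\nu)_\nu)$, and let $P$ be its Taylor polynomial of degree $Q-1$ at zero. For $|\gamma|<Q$,

$$|\partial^\gamma(\Psi-P)(z)|\le CL\tau_1^Q(1+|z|)^{Q+A'}.$$

Hence $E\partial^\gamma P(\zeta)=\tau^\gamma E\partial^\gamma\Phi(y)+O(L\tau_1^Q)$. The map from $(\partial^\gamma P(0))_\gamma$ to $(E\partial^\gamma P(\zeta))_\gamma$ is triangular, with unit diagonal and bounded entries. Its inverse is therefore bounded. $\square$

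The following inequality is of the type proved by McLeish (1975) and Peligrad and Utev (2005).

LEMMA 9. *Let $r\ge2$ and let $\xi_t$ be $\mathcal F_t$-measurable. Assume that $\|E_{t-d}\xi_t\|_r\le\delta_d$ for $1\le t\le N$ and $0\le d\le N$. Then*

$$\Big\|\sum_{t=1}^N\xi_t\Big\|_r\le C_r\sqrt N\Big(\delta_0+\sum_{1\le2^m\le N}2^{m/2}\delta_{2^m}\Big).$$

PROOF. With $2^{m_*}\le N<2^{m_*+1}$, write

$$\xi_t=(\xi_t-E_{t-1}\xi_t)+\sum_{0\le m<m_*}(E_{t-2^m}-E_{t-2^{m+1}})\xi_t+E_{t-2^{m_*}}\xi_t.$$

The first terms are martingale differences. The terms with index $m$ are martingale differences along each residue class of $t$ modulo $2^m$. By Burkholder's inequality their sum has norm at most $C_r\sqrt{2^mN}\,\delta_{2^m}$. The last terms contribute at most $N\delta_{2^{m_*}}$. $\square$

Let $P_dg(y)=Eg(y+\sum_{j<d}a_j\varepsilon_{-j})$. Then

$$E_{t-d}\,g(X_t+x)=P_dg(x+E_{t-d}X_t),$$

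also when $g$ is an $\mathcal F_{t-d}$-measurable random function. Every moment of $d^{D/2}E_{t-d}X_t$ is bounded in $d$.

LEMMA 10. *Let $g\in\mathcal G$ have rank at least $p$, where $p\le\rho+1$. There is an $A'$ such that, for $d\ge n_0$ and $c\in\{0,1\}$,*

$$|(P_dg)^{(c)}(y)|\le C\|g\|_*\,d^{-(p-c)D/2}(1+d^{D/2}|y|)^{A'},\qquad P_d(g^4)(y)\le C\|g\|_*^4(1+|y|)^{A'}.\tag{20}$$

*Consequently, for $d\ge0$ and $|v_t|\le1$,*

$$\|E_{t-d}g(X_t)\|_4\le C\|g\|_*(1+d)^{-pD/2},\qquad\Big\|\sum_{t=1}^Nv_tg(X_t)\Big\|_4\le C\|g\|_*N^{H(p)}.\tag{21}$$

PROOF. By Lemma 7, the density of $\sum_{j<d}a_j\varepsilon_{-j}$ and its first $Q+1$ derivatives are bounded by $C\omega$. Since $\omega(x-y)\le\omega(x)(1+|y|)^{4A+2}$, we obtain the bound on $P_d(g^4)$. We also obtain

$$|(P_dg)^{(r)}(y)|\le C\|g\|_*(1+|y|)^{4A+2},\qquad r\le Q+1.$$

Moreover, $E(P_dg)^{(r)}(E_{-d}X_0)=\Lambda_r(g)$, which vanishes for $r<p$. Lemma 8, applied to $(P_dg)^{(c)}$ with $\tau_1=d^{-D/2}$, gives the first bound in (20).

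The first bound in (21) follows from (20), using the bound on $P_{n_0}(g^4)$ when $d<n_0$. The second follows from Lemma 9 and (10). $\square$

The next lemma uses causality in place of a decoupling inequality. Once the earlier observations are frozen, a double sum becomes a single sum of random functions.

LEMMA 11. *Let $K$ be of type $(p,q)$, let $\ell\ge n_0$, and let $|v_{ij}|\le1$. For each $i$, let $J_i\subset(-\infty,i-\ell]$ be an interval of at most $m$ integers, and put $\xi_i=\sum_{j\in J_i}v_{ij}K(X_i,X_j)$. Then*

$$\|E_{i-d}\xi_i\|\le C\|K\|_*\,m^{H(q)}(1+d)^{-pD/2},\qquad0\le d\le\ell.$$

*For every interval $I$ of $N\le\ell$ integers, $\|\sum_{i\in I}\xi_i\|\le C\|K\|_*\,m^{H(q)}N^{H(p)}$.*

PROOF. We have $\xi_i=g_i(X_i)$, where $g_i(x)=\sum_{j\in J_i}v_{ij}K(x,X_j)$. The function $g_i$ is $\mathcal F_{i-\ell}$-measurable and has rank at least $p$. Apply (21) to $K(x,\cdot)$ for each $x$, and integrate against $\omega(x)$. This gives

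$$E\|g_i\|_*^4\le C\|K\|_*^4\,m^{4H(q)}.$$

By (20),

$$|E_{i-d}\xi_i|\le C\|g_i\|_*\,d^{-pD/2}(1+d^{D/2}|E_{i-d}X_i|)^{A'},\qquad n_0\le d\le\ell,$$

$$E_{i-n_0}\xi_i^2\le C\|g_i\|_*^2(1+|E_{i-n_0}X_i|)^{A'/2}.$$

Cauchy's inequality gives the first assertion, the last display covering $d<n_0$. The second assertion follows from Lemma 9 and (10). $\square$

LEMMA 12. *Let $K$ be of type $(p,q)$ and let $\bar K_k(x,y)=EK(X_k+x,X_0+y)$. Then*

$$|\partial_x^r\partial_y^{r'}\bar K_k(0,0)|\le Ck^{H(p)+H(q)-2+(r+r')D/2},\qquad k\ge1,\ r+r'<Q.$$

PROOF. By Lemma 7, the derivatives of $\bar K_k$ up to order $Q$ are bounded on $[-1,1]^2$, uniformly in $k\ge1$. So we may assume $k\ge2n_0$. We first show that

$$|\bar K_k(x,y)|\le Ck^{H(p)+H(q)-2}\qquad\text{for }|x|,|y|\le k^{-D/2}.\tag{22}$$

Put $F(t,z)=[P_kK(\cdot,z)](t)$, so that $\bar K_k(x,y)=EF(x+E_0X_k,\,X_0+y)$. Let $d_0=0$ and $d_m=2^{m-1}n_0$ for $m\ge1$, and choose $m_*$ with $d_{m_*}\le k<2d_{m_*}$. Write $t_m=x+E_{-d_m}X_k$ and

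$$g_m=F(t_m,\cdot)-F(t_{m+1},\cdot)\quad(m<m_*),\qquad g_{m_*}=F(t_{m_*},\cdot).$$

Then $\bar K_k(x,y)=\sum_{m\le m_*}Eg_m(X_0+y)$. Each $g_m$ is $\mathcal F_{-d_m}$-measurable and has rank at least $q$.

In every $L^r$, we have $t_m=O(k^{-D/2})$ and $t_m-t_{m+1}=O(d_{m+1}^{1/2}k^{-\beta})$. Use (20) with $c=1$ for $m<m_*$, and with $c=0$ for $m=m_*$. Since $\beta-D/2=1/2$, this gives

$$|g_m(z)|\le\zeta_m\,k^{-pD/2}(d_{m+1}/k)^{1/2}(1+|z|)^A,$$

where every moment of $\zeta_m$ is uniformly bounded.

For $m=0$, it follows directly that $|Eg_0(X_0+y)|\le Ck^{-pD/2-1/2}$. For $m\ge1$, condition on $\mathcal F_{-d_m}$ and apply (20) to $g_m$, noting that $|y|\le d_m^{-D/2}$. We obtain

$$|Eg_m(X_0+y)|\le Ck^{-pD/2-1/2}\,d_m^{(1-qD)/2}.$$

By (10), the sum over $m$ is at most $Ck^{-pD/2+H(q)-1}$. As $-pD/2\le H(p)-1$, (22) follows.

On the square in (22), $\bar K_k$ differs from its Taylor polynomial of degree $Q-1$ by $O(k^{-QD/2})=O(k^{-1})$. So that polynomial also satisfies (22). Rescale the square to $[-1,1]^2$ and use the equivalence of norms on polynomials of bounded degree. $\square$

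LEMMA 13. *The processes $n^{-H(p)}\sum_{1\le i\le nt}\psi_p(X_i)$, $0\le p\le\rho$, and $n^{-1/2}\sum_{1\le i\le nt}g(X_i)$, for $g\in\mathcal G$ of rank at least $\rho+1$, converge jointly to $Z_p$ and $W_g$ in the sense of finite-dimensional distributions.*

PROOF. By (21), each $g(X_i)$ satisfies (11). The multivariate martingale central limit theorem gives joint convergence of the normalized partial sums of the $\varepsilon_i$ and the $g(X_i)$ to $B$ and the $W_g$.

For $1\le p\le\rho$, the normalized Appell sum differs by $o(1)$ in $L^2$ from an off-diagonal $p$-linear form in the $\varepsilon_i/\sqrt n$, whose step kernel converges in $L^2$ to the kernel of $Z_p(t)$. See Surgailis (1982), Avram and Taqqu (1987) and Giraitis, Koul and Surgailis (2012). Approximate that kernel by simple functions vanishing on the diagonals. The Appell sum is then approximated in $L^2$, uniformly in large $n$, by a fixed polynomial in increments of the normalized partial sums of the $\varepsilon_i$. The same polynomial in increments of $B$ approximates $Z_p(t)$. Joint convergence follows. $\square$

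For the last lemma we use the Hoeffding decomposition with respect to the innovations [Efron and Stein (1981)]. Let $E^s$ integrate out $\varepsilon_s$, and let $\Delta_S=\prod_{s\in S}(1-E^s)$. Every square integrable function $V$ of the innovations is the orthogonal sum of the components $V_S=\Delta_SE(V\mid\varepsilon_s,s\in S)$, $S$ finite. Moreover, $\Delta_SV=\sum_{S'\supset S}V_{S'}$.

LEMMA 14. *Assume the conditions of Section 3. Let $I,J$ be sets of one or two times at distance $d$. Let $|G|,|G'|\le1$, and put $Y=Y(G,I)$ and $Y'=Y(G',J)$. There is a positive summable sequence $\kappa$, independent of $I,J,G,G'$, such that*

$$|EYY'|\le\kappa(d).$$

*If $G$ and $G'$ have bounded derivatives of all orders, then $\sum_S\|Y_S\|\,\|Y'_S\|\le C_{G,G'}\,\kappa(d)$.*

PROOF. Put $N=2\rho+2$ and use Lemma 7 with $M=3N$. Let $\nu_s=|a_{I-s}|$, $\nu_s'=|a_{J-s}|$ and $\Gamma=\sum_s\nu_s\nu_s'\le C$. Take

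$$\kappa(d)=C\sup_{k\ge d/2}\Big\{a_k^2+\Big(\sum_j|a_ja_{j+k}|\Big)^{\rho+1}\Big\}.$$

The inner sum is regularly varying and asymptotic to $EX_0X_k$. Thus $\kappa$ is summable, and $\Gamma^{\rho+1}\le\kappa(d)$.

Let $(\varepsilon_s')$ be an independent copy of the innovations, and let $E'$ integrate it out. For smooth $\Phi$,

$$\Delta_S\Phi(z+X_I^S)=E'\int_{[0,1]^S}\Big[\prod_{s\in S}(\varepsilon_s-\varepsilon'_s)\,a_{I-s}\cdot\nabla\Big]\Phi\Big(z+\sum_{s\in S}a_{I-s}\{\varepsilon'_s+t_s(\varepsilon_s-\varepsilon_s')\}\Big)dt.\tag{23}$$

*Components with $|S|<N$.* We have $G(X_I)_S=\Delta_S\Phi_S(X_I^S)$, where $\Phi_S(x)=EG(x+X_I^{\mathbb Z\setminus S})$. By Lemma 7, $\Phi_S$ has bounded derivatives up to order $3N$. Hence (23) gives

$$\|G(X_I)_S\|\le C\prod_{s\in S}\nu_s.\tag{24}$$

In particular $\|Y\|\le C$, and the sum of $\|Y_S\|\|Y_S'\|$ over $\rho<|S|<N$ is at most $C\Gamma^{\rho+1}$.

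Now let $1\le|S|\le\rho$; note that $Y_\emptyset=0$. In (23), replace the argument of $\Phi_S$ by zero. Then replace the derivatives of $\Phi_S$ at zero by those of $\bar G(x)=E\Phi_S(x+X_I^S)$. The result is exactly the term subtracted in the definition of $Y$. Since $E\varepsilon_0^4<\infty$, the two errors give

$$\|Y_S\|\le C\Big(\prod_{s\in S}\nu_s\Big)\sum_{s\in S}\nu_s.$$

For every $s$, $\min(\nu_s,\nu_s')\le2\sup_{k\ge d/2}|a_k|$. Also $\nu$ and $\nu'$ are bounded in $\ell^2$. Therefore

$$\sum_{|S|\le\rho}\|Y_S\|\|Y'_S\|\le C\Big[\sum_s\nu_s^2\nu_s'^2+\Big(\sum_s\nu_s^2\nu_s'\Big)\Big(\sum_s\nu_s\nu_s'^2\Big)\Big]\le C\sup_{k\ge d/2}a_k^2.$$

*Components with $|S|\ge N$, for smooth kernels.* Suppose that the derivatives of $G$ and $G'$ of order $N$ are bounded by $L$. Every such $S$ contains a set of size $N$. By Cauchy's inequality and (23),

$$\sum_{|S|\ge N}\|Y_S\|\|Y'_S\|\le\sum_{|S|=N}\|\Delta_SG(X_I)\|\,\|\Delta_SG'(X_J)\|\le CL^2\Gamma^N.\tag{25}$$

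This proves the second assertion.

*Components with $|S|\ge N$, in general.* We may assume that $d\ge1$ and $\Gamma\le1$, since $|EYY'|\le C$. Fix $\chi\in C_c^\infty(\mathbb R)$ with integral 1 and vanishing moments of orders $1,\dots,2N-1$. Let $G^\tau$ and $G'^\tau$ be the convolutions with $\tau^{-1}\chi(\cdot/\tau)$ in each variable.

By Lemma 7, the density of $X_{I\cup J}$ has $2N$ derivatives bounded in $L^1$. So mollification changes $EG(X_I)G'(X_J)$ by $O(\tau^{2N})$. It changes the derivatives of $\Phi_S$ of order less than $N$ by $O(\tau^{2N})$ as well. By the proof of (24), it therefore changes $\sum_{|S|<N}E[G(X_I)_SG'(X_J)_S]$ by $O(\tau^{2N})$. Subtracting, and applying (25) to $G^\tau,G'^\tau$ with $L=C\tau^{-N}$, we find

$$\Big|\sum_{|S|\ge N}EY_SY'_S\Big|\le C\big(\tau^{-2N}\Gamma^N+\tau^{2N}\big).$$

The choice $\tau=\Gamma^{1/4}$ makes the right side at most $C\Gamma^{\rho+1}$. $\square$
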